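\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\disc}{\overline{\mathbb D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\cS}{\mathcal S}

\title[Optimal bounds on the polydisc]{Calder\'on commutators and the Cauchy integral on the polydisc. Optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the continuous functions $F$ for which the $n$-parameter singular integrals of Coifman, Journ\'e and Muscalu are bounded on $L^p$. We deduce that the $d$th Calder\'on commutator in $n$ parameters grows exactly like $d^{n/2}$, and that Muscalu's theorem extends to the closed disc, with $n/2$ as the critical order of smoothness. For real symbols in two parameters the exact growth is $d^{1/4}$.
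\end{abstract}

\maketitle

\section{Introduction}

This article determines the optimal form of Muscalu's theorem \cite{M} on the polydisc versions of the Calder\'on commutators and of the Cauchy integral on Lipschitz curves. Our interest is in $n\ge2$ parameters, although the arguments also apply when $n=1$.

Let $A$ be a function on $\R^n$ whose mixed derivative $a=\partial_1\cdots\partial_nA$ is bounded. Write $a_R$ for the average of $a$ over $R$, and $R(x,y)$ for the axis-parallel rectangle with opposite vertices $x,y$. The mixed difference quotient of $A$ between $x$ and $y$ equals $a_{R(x,y)}$, so the operators of \cite{M} are
\begin{equation}\label{op}
C_{n,F,A}f(x)=\mathrm{p.v.}\int_{\R^n}F\big(a_{R(x,y)}\big)\frac{f(y)\,dy}{(y_1-x_1)\cdots(y_n-x_n)}.
\end{equation}
The principal value is understood weakly, as explained in Section 3. Coifman asked whether \eqref{op} is bounded when $F$ is analytic in the unit disc $\mathbb D$ and $a$ is complex valued with $\|a\|_\infty<1$. Journ\'e proved this for small $\|a\|_\infty$ in \cite{J1} and for $n=2$ in \cite{J2}. Muscalu \cite{M} proved it for every $n$ and every $1<p<\infty$.

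We assume neither that $F$ is analytic nor that $a$ stays away from the boundary of the domain of $F$. Let $K$ be a compact convex subset of a finite dimensional Euclidean space, let $F:K\to\mathbb C$ be continuous, and put
\[
N_{n,p}(F,K)=\sup\big\{\|C_{n,F,A}\|_{L^p\to L^p}: a \text{ takes values in } K\big\}.
\]
Let $\D$ be the family of dyadic subintervals of $[0,1)$, let $I^-,I^+$ be the left and right halves of $I$, and write $[k]=\{1,\dots,k\}$. For a dyadic rectangle $R\in\D^k$ and $S\subseteq[k]$, let $R^S$ be obtained by replacing the $j$th side of $R$ by its left half for each $j\in S$. Define $Q_0(F,K)=\max_K|F|$ and
\begin{equation}\label{model}
Q_k(F,K)^2=\sup_{a:[0,1)^k\to K}\ \sum_{R\in\D^k}|R|\,\Big|\sum_{S\subseteq[k]}(-1)^{|S|}F(a_{R^S})\Big|^2 .
\end{equation}
This is the largest expected quadratic variation of $F$ along a $k$-parameter dyadic martingale with values in $K$. Our main result says that nothing else governs the size of \eqref{op}.

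\begin{theorem}\label{main}
For every $n$ and every $1<p<\infty$,
\[
N_{n,p}(F,K)\sim\max_{0\le k\le n}Q_k(F,K),
\]
with constants depending only on $n$ and $p$. Moreover, $C_{n,F,A}$ is bounded on $L^p(\R^n)$ for every $K$-valued $a$ if and only if the right hand side is finite.
\end{theorem}

In the setting of Coifman's question, the right hand side can be estimated explicitly.

\begin{theorem}\label{analytic}
If $F(z)=\sum c_dz^d$ is analytic in $\mathbb D$ and continuous on $\disc$, then
\begin{equation}\label{besov}
\sum_{d\ge0}(1+d)^n|c_d|^2\lesssim N_{n,p}(F,\disc)^2\lesssim\|F\|_\infty^2+\int_0^1(1-\rho)^{n-1}\max_{|z|=\rho}|F^{(n)}(z)|^2\,d\rho .
\end{equation}
For lacunary series $F=\sum\gamma_jz^{2^j}$ the three quantities are comparable. Also, for $0<\varrho<1$, the supremum of $N_{n,p}(F,\varrho\disc)$ over analytic $F$ with $|F|\le1$ on $\mathbb D$ is comparable to $(1-\varrho)^{-n/2}$.
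\end{theorem}

Thus the endpoint $\|a\|_\infty=1$ is allowed for every analytic $F$ of H\"older--Zygmund order greater than $n/2$. It is not allowed for $\sum2^{-jn/2}z^{2^j}$, which has order exactly $n/2$. The last assertion is the sharp quantitative form of Muscalu's theorem.

The choice $F(z)=z^d$ gives the $d$th Calder\'on commutator $C_{n,d,A}$. The central estimate of \cite{M} is that its norm grows at most like an unspecified power of $d$. In one parameter, the bound $d^4$ of Coifman, McIntosh and Meyer \cite{CMM} was lowered to $d^{1+\varepsilon}$ by Christ and Journ\'e \cite{CJ}. For real $A$, Hern\'andez, Mateu and Prat proved the linear bound announced by Mateu and Verdera \cite{HMP1}, and then a bound independent of $d$ \cite{HMP2}. We know of no earlier sharp result in several parameters.

\begin{theorem}\label{growth}
Let $1<p<\infty$ and $d\ge1$.

\textup{(a)} For complex symbols and every $n$,
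\[
\sup_{\|a\|_\infty\le1}\|C_{n,d,A}\|_{L^p\to L^p}\sim d^{n/2}.
\]
The upper bound persists if $(a_R)^d$ is replaced by the product of the averages of $d$ different complex functions bounded by $1$.

\textup{(b)} For real symbols and $n=2$,
\[
\sup_{-1\le a\le1}\|C_{2,d,A}\|_{L^p\to L^p}\sim d^{1/4}.
\]
\end{theorem}

In particular, the uniform bound of \cite{HMP2} fails on the bidisc. We do not determine the real growth for $n\ge3$, and we do not treat the symbols in $L^q$, $q<\infty$, which are also considered in \cite{M}.

Several classical ideas enter the proofs. Controlling singular integrals by a square function of slopes goes back to Jones \cite{Jo}. We split the operator as in the $T(1)$ theorem \cite{DJ}, and we average over grids in the spirit of Petermichl \cite{P}. For the lower bounds we plant a martingale at separated scales, as did Bourgain \cite{B} and, for the Cauchy integral, David \cite{D}. The sharp exponents come from a weighted Bessel inequality of the type found by Nazarov, Reznikov, Treil and Volberg \cite{NRTV}, and from the Solyanik estimates of Hagelstein and Parissis \cite{HP}. We prove the versions of these two that we need.

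The paper is organized as follows. Section 2 states a general estimate for the model sums \eqref{model} and derives Theorems \ref{analytic} and \ref{growth}(a). Section 3 proves Theorem \ref{main}. Section 4 proves the estimate of Section 2, using bounds for hybrid maximal and square functions which are established in Section 5. Section 6 treats real symbols.

\section{Discrete model sums}

Implicit constants depend only on $n$ and on the exponents involved, never on $F$, $K$, $d$ or the dimension of $K$. We write $\Phi(R)=F(a_R)$ and $Q_k=Q_k(F,K)$. For $R\in\D^k$ and $B\subseteq[k]$ put
\[
\delta^B\Phi(R)=\sum_{S\subseteq B}(-1)^{|B\setminus S|}\Phi(R^S),\qquad \delta=\delta^{[k]}.
\]
The same differences of $R\mapsto b_R$ are denoted by $\delta^B_Rb$ and $\delta_Rb$. For instance, $\delta_Ib=b_{I^-}-b_I$.

The quantity $Q_k$ is subadditive in $F$ and lower semicontinuous under pointwise convergence on $K$. A finite part of the sum \eqref{model} only sees the averages of $a$ over the dyadic cubes of some generation, so the supremum may be restricted to dyadic step functions. The model sums also satisfy a Carleson condition automatically.

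\begin{lemma}\label{local}
If $Q_k<\infty$, then for every $K$-valued $a$ and measurable $\Omega\subseteq[0,1)^k$,
\[
\sum_{R\in\D^k,\ R\subseteq\Omega}|R|\,|\delta\Phi(R)|^2\le Q_k^2|\Omega|.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite part of the sum. We may assume that $\Omega$ is the union of the rectangles in it. Its complement is then a finite disjoint union of dyadic cubes. On each of them, replace $a$ by a rescaled copy of a function whose model sum exceeds $Q_k^2-\varepsilon$. This does not change $\Sigma$, so $\Sigma+(1-|\Omega|)(Q_k^2-\varepsilon)\le Q_k^2$.
\end{proof}

Our estimate for the model sums is the following.

\begin{theorem}\label{discrete}
Let $K$ lie in the closed unit ball and let $F$ be smooth near $K$. For $\lambda\in\{1,\frac12,\frac14,\dots\}$ put
\[
\beta_r(\lambda)=\sup\{\|D^rF(z)\|: z\in K,\ \lambda/2<1-|z|^2\le\lambda\},
\]
where the norm is that of an $r$-linear form and $\sup\emptyset=0$. Then, for $n\ge1$,
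\[
Q_n(F,K)^2\lesssim\sum_{r=1}^n\sum_\lambda\lambda^r\beta_r(\lambda)^2 .
\]
\end{theorem}

In the rest of this section we take Theorems \ref{main} and \ref{discrete} for granted.

\subsection*{The lower bounds in Theorems \ref{analytic} and \ref{growth}(a)}

Let $r_\ell$ be the Rademacher functions, define $\varepsilon>0$ by $(1+\varepsilon^2)^L=4$, and consider the Riesz product $b=\frac12\prod_{\ell=1}^L(1+i\varepsilon r_\ell)$. Then $|b|=1$. If $|I|=2^{-\ell}$ with $\ell<L$, then $|b_I|^2=\frac14(1+\varepsilon^2)^\ell$ and $b_{I^-}=(1+i\varepsilon)b_I$. Hence, for $d\ge1$,
\[
\sigma_d:=\sum_{I\in\D}|I|\,|(b_{I^-})^d-(b_I)^d|^2=|(1+i\varepsilon)^d-1|^2\,\frac{1-4^{-d}}{(1+\varepsilon^2)^d-1},
\]
which tends to $d(1-4^{-d})$ as $L\to\infty$. Insert $a(x)=e^{i\tau}b(x_1)\cdots b(x_n)$ in \eqref{model} and average over $\tau$. Parseval's identity gives $Q_n^2\ge\sum_{d\ge1}|c_d|^2\sigma_d^n$. By Fatou's lemma,
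\[
Q_n(F,\disc)^2\ge(3/4)^n\sum_{d\ge1}d^n|c_d|^2 .
\]
Since $|c_0|\le Q_0$, this proves the first inequality in \eqref{besov}, and with it the lower bound in Theorem \ref{growth}(a).

\subsection*{The upper bound in Theorem \ref{growth}(a)}

Take $K=\{z\in\mathbb C^d:|z_i|\le d^{-1/2}\}$ and $F(z)=\zeta_1\cdots\zeta_d$, where $\zeta=\sqrt d\,z$. We have
\[
D^rF(z)[v^1,\dots,v^r]=d^{r/2}\sum_{i_1,\dots,i_r\text{ distinct}}v^1_{i_1}\cdots v^r_{i_r}\prod_{i\ne i_1,\dots,i_r}\zeta_i .
\]
From $|\zeta_i|\le e^{-(1-|\zeta_i|^2)/2}$ and $\sum_i|v_i|\le\sqrt d\,|v|$ we get $\beta_r(\lambda)\le e^{r/2}d^re^{-d\lambda/4}$. Therefore $\sum_\lambda\lambda^r\beta_r(\lambda)^2\lesssim d^r$, and $Q_k\lesssim d^{k/2}$ for all $k\le n$.

\subsection*{The rest of Theorem \ref{analytic}}

Put $m_r(\rho)=\max_{|z|=\rho}|F^{(r)}(z)|$ and $T_r=\int_0^1(1-\rho)^{r-1}m_r(\rho)^2d\rho$. Replacing $F(z)$ by $F(\varrho z)$ does not increase the right hand side of \eqref{besov}, so by semicontinuity we may assume that $F$ is analytic near $\disc$. Since $\beta_r(\lambda)\le m_r(\rho)$ for $\rho\ge1-\lambda/4$, we have $\sum_\lambda\lambda^r\beta_r(\lambda)^2\lesssim T_r$. Since $m_r(\rho)\le|F^{(r)}(0)|+\int_0^\rho m_{r+1}$, Hardy's inequality gives $T_r\lesssim\|F\|_\infty^2+T_{r+1}$ for $r\ge1$. This proves the second inequality in \eqref{besov}.

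For a lacunary series,
\[
(1-\rho)^{n/2}m_n(\rho)\lesssim\sum_j2^{jn/2}|\gamma_j|\,\kappa(2^j(1-\rho)),\qquad\kappa(u)=u^{n/2}e^{-u}.
\]
By Cauchy--Schwarz, $\|F\|_\infty^2+T_n\lesssim\sum2^{jn}|\gamma_j|^2$.

Finally, if $|F|\le1$, the $n$th derivative of $F(\varrho z)$ is at most $n!(1-\varrho|z|)^{-n}$, and \eqref{besov} gives $N_{n,p}(F,\varrho\disc)^2\lesssim(1-\varrho)^{-n}$. For the converse take $F=z^d$ with $d=\lfloor(1-\varrho)^{-1}\rfloor$ if $\varrho\ge1/2$, and $F=1$ otherwise.

\section{Reduction to the model sums}

In this section we prove Theorem \ref{main}. We use two standard facts. Let $M$ be the strong maximal operator in any subset of the variables, and let $M_rh=(M|h|^r)^{1/r}$. The inequality of Fefferman and Stein \cite{FS}, applied in one variable at a time, gives
\begin{equation}\label{FS}
\Big\|\Big(\int|M_rh^s|^2d\mu(s)\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\int|h^s|^2d\mu(s)\Big)^{1/2}\Big\|_q
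\end{equation}
for $\sigma$-finite $\mu$, $q<\infty$ and $1\le r<\min(q,2)$.

Write $\zeta_s(z)=s^{-1}\zeta(z/s)$ and $ds/s=\prod ds_j/s_j$. Let $f^s$ be obtained by convolving $f$, in some of the variables $x_j$, with dilates by $s_j$ of mean zero functions $\zeta$ such that $|\zeta(z)|+|\zeta'(z)|\lesssim(1+|z|)^{-2}$. The product Littlewood--Paley inequality (see \cite{RFS}) states that
\begin{equation}\label{LP}
\Big\|\Big(\int|f^s|^2\frac{ds}s\Big)^{1/2}\Big\|_q\lesssim\|f\|_q,\qquad1<q<\infty .
\end{equation}

\subsection*{The bilinear form}

For compactly supported $u,v$ of bounded variation on $\R$, define a measure on the set of intervals $U=[\alpha,\beta]$, $\alpha<\beta$, by
\[
d\nu_{u,v}(U)=\frac{u(\beta)v(\alpha)-u(\alpha)v(\beta)}{\beta-\alpha}\,d\alpha\,d\beta .
\]
It is finite, because
\begin{equation}\label{BV}
\frac1t\int|u(\alpha+t)v(\alpha)-u(\alpha)v(\alpha+t)|\,d\alpha\le2\|u\|_{BV}\|v\|_{BV}.
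\end{equation}
Let $f=\bigotimes u_j$ and $g=\bigotimes v_j$. If we truncate \eqref{op} to $|x_j-y_j|>\varepsilon_j$, pair with $g$ and let all $\varepsilon_j\to0$, we obtain
\[
\Lambda(f,g)=\int\Phi(U_1\times\dots\times U_n)\prod_jd\nu_{u_j,v_j}(U_j).
\]
This defines $\Lambda$ on the span of such products. The norm of $C_{n,F,A}$ is the best constant in $|\Lambda(f,g)|\le C\|f\|_p\|g\|_{p'}$. We first bound it from above, assuming that $Q=\max_{k\le n}Q_k$ is finite.

\subsection*{From dyadic rectangles to arbitrary rectangles}

For $0<\theta\le1/2$ let $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. On each of $k$ axes fix such a number $\theta_j$ and a side, left or right. For an interval $I$ of the $j$th axis, let $I'\subset I$ be the interval of length $(1-\theta_j)|I|$ with the same endpoint on that side. Define $\delta'$ like $\delta$, with $I'$ in place of $I^-$.

\begin{lemma}\label{steps}
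Let $a:\R^k\to K$ and $R_{x,s}=\prod[x_j,x_j+s_j]$. For every open $\Omega\subseteq\R^k$,
\[
\iint_{R_{x,s}\subseteq\Omega}|\delta'\Phi(R_{x,s})|^2\,\frac{dx\,ds}s\le Q_k^2\,|\Omega|\prod_jH(\theta_j).
\]
\end{lemma}

\begin{proof}
By the continuity of $\Phi$ and Fatou's lemma we may assume that every $\theta_j$ is a multiple of $2^{-q}$. Tile the $j$th axis by intervals of equal length, called roots, and split every $I$ repeatedly into $I'$ and $I\setminus I'$. Let $\mathcal T_j$ be the family of all the intervals obtained. We claim that
\begin{equation}\label{tree}
\sum_{R\in\mathcal T_1\times\dots\times\mathcal T_k,\ R\subseteq\Omega}|R|\,|\delta'\Phi(R)|^2\le Q_k^2|\Omega| .
\end{equation}
It suffices to treat finitely many generations below $2^r$ roots on each axis. Let $Z_j$ be the total length of these roots. Assign to each root a different dyadic interval of length $2^{-r}$. If $J$ is assigned to $I$, cut it into $2^q$ equal parts, assign the first $(1-\theta_j)2^q$ of them to $I'$, and assign the others to $I\setminus I'$. One generation after the last one in the sum, map each $J$ affinely onto the interval to which it is assigned. This defines a map $\sigma_j:[0,1)\to\R$.

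Whenever $J$ is assigned to an interval $I$ occurring in the sum, $\sigma_j$ carries normalized Lebesgue measure on $J$ to that on $I$. Since $\theta_j\le1/2$, it also carries normalized Lebesgue measure on $J^-$ to that on $I'$. The intervals assigned to $I$ have total length $|I|/Z_j$, and no interval is assigned twice. With $\sigma=(\sigma_1,\dots,\sigma_k)$ we have $|\sigma^{-1}\Omega|\le|\Omega|/\prod Z_j$. So Lemma \ref{local}, applied to $a\circ\sigma$ and $\sigma^{-1}\Omega$, gives \eqref{tree}.

We now choose the tilings at random, independently on each axis, and drop the index $j$. Let $Y$ take the values $-\log\theta$ and $-\log(1-\theta)$ with probabilities $\theta$ and $1-\theta$. Let $Y_\ell$ be the sum of the first $\ell$ terms of a sequence of independent copies of $Y$. Give the roots length $Le^{-u}$, where $u>0$ has probability density $\mathbb P(Y>u)/H(\theta)$, and translate the tiling uniformly.

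For a function $G\ge0$ of intervals put $\varphi(u)=\int G([x,x+Le^{-u}])\,dx$. The expected sum of $|I|G(I)$ over generation $\ell$ is
\[
\frac1{H(\theta)}\int_0^\infty\mathbb P(Y>u)\,\mathbb E\varphi(u+Y_\ell)\,du=\frac1{H(\theta)}\,\mathbb E\int_{Y_\ell}^{Y_{\ell+1}}\varphi(u)\,du .
\]
Summing over $\ell\ge0$ gives
\[
\mathbb E\sum_{I\in\mathcal T}|I|G(I)=\frac1{H(\theta)}\int_0^L\int_\R G([x,x+s])\,\frac{dx\,ds}s.
\]
It remains to average \eqref{tree} and let $L\to\infty$.
\end{proof}

Let $\e_U$ be the unit mass at the interval $U$. Call $\e_{I'}-\e_I$ a \emph{step}, of cost $H(\theta)^{1/2}$. Say that a measure on intervals has \emph{cost at most $\kappa$ in $V$} if it equals $\int(\e_{I'}-\e_I)\,d\tau$, where $\tau$ is a finite signed measure on the steps with $I\subseteq V$, and $\int H(\theta)^{1/2}d|\tau|\le\kappa$. Suppose that $\mu_j$ has cost at most $\kappa_j$ in $V_j$, and let $\mu=\bigotimes\mu_j$ and $V=\prod V_j$. Then
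\begin{equation}\label{cost}
\iint_{x+sV\subseteq\Omega}\Big|\int\Phi(x+sU)\,d\mu(U)\Big|^2\frac{dx\,ds}s\le Q_k^2|\Omega|\prod_j\kappa_j^2,
\end{equation}
where $s$ acts coordinatewise. For steps this is Lemma \ref{steps}, since the substitution $(x,s)\mapsto(x+s\alpha,s(\beta-\alpha))$ preserves $dx\,ds/s$. The general case follows from Minkowski's inequality.

\subsection*{The decomposition of the form}

Fix a smooth even $\phi\ge0$ with integral $1$ and support in $[-\frac14,\frac14]$. Put $\chi(z)=3z\phi(z)$ and
\[
P_su=u*(\phi*\phi*\phi)_s,\qquad D_su=-s\partial_sP_su=u*(\chi*\phi*\phi')_s .
\]
By \eqref{BV} and dominated convergence, $\nu_{P_su,P_sv}\to\nu_{u,v}$ in total variation as $s\to0$. By \eqref{BV} again, its total variation is $O_{u,v}(1/s)$ as $s\to\infty$. Hence
\begin{equation}\label{tele}
\nu_{u,v}=\lim_{\varepsilon\to0}\int_\varepsilon^{1/\varepsilon}\big(\nu_{P_su,D_sv}-\nu_{P_sv,D_su}\big)\frac{ds}s
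\end{equation}
in total variation.

For $m\in\R$ write $\langle m\rangle=2+|m|$, let $\nu_m=\nu_{(\phi*\phi)(\cdot-m),\phi'}$, and let $c(m)=\int d\nu_m$. The function $c$ is a multiple of the Hilbert transform of $(\phi*\phi*\phi)'$. So it is even, has mean zero, and satisfies $|c(m)|+|c'(m)|\lesssim\langle m\rangle^{-2}$. Put $\mu_m=\nu_m-c(m)\e_{[0,1]}$.

Write $P_su$ as a superposition of translates of $(\phi*\phi)_s$ centered at $x+ms$, and $D_sv$ as a superposition of translates of $(\phi')_s$ centered at $x$. For any bounded function $\Psi$ of intervals, this gives
\begin{multline}\label{rep}
\int\Psi\,d\nu_{P_su,D_sv}=\int\Psi([x,x+s])\,(u*c_s*\phi_s)(x)\,(v*\chi_s*\phi_s)(x)\,dx\\
+\iint\Big(\int\Psi(x+sU)\,d\mu_m(U)\Big)(u*\phi_s)(x+ms)\,(v*\chi_s*\phi_s)(x)\,dm\,dx .
\end{multline}

\begin{lemma}\label{mu}
The measure $\mu_m$ has cost $\lesssim\langle m\rangle^{-3/2}\log\langle m\rangle$ in the interval $V=[\min(0,m)-1,\max(0,m)+1]$.
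\end{lemma}

\begin{proof}
One can pass from $V$ to any $U\subseteq V$ by cutting first on the left and then on the right, halving the interval as long as possible. So $\e_U-\e_V$ has cost $\lesssim1+\log(|V|/|U|)$. Now write
\[
\mu_m=\int(\e_U-\e_V)\,d\nu_m(U)+c(m)(\e_V-\e_{[0,1]}).
\]
The last term costs $O(\langle m\rangle^{-2}\log\langle m\rangle)$. If $|m|\le4$, then $\nu_m$ has bounded density and lives on subintervals of $V$, so the first term costs $O(1)$. If $|m|>4$, then $\nu_m$ has total variation $O(\langle m\rangle^{-1})$ and lives on intervals $U\subseteq V$ with $|V\setminus U|\le3$. These are reached from $V$ in two steps with $\theta\le3/\langle m\rangle$, each of cost $O(\langle m\rangle^{-1/2}\log\langle m\rangle)$.
\end{proof}

Apply \eqref{tele} and \eqref{rep} in every variable. This writes $\Lambda(f,g)$ as the limit of a sum of $4^n$ pieces. Each piece determines a partition $[n]=S_0\cup S_1\cup S_2$. Here $S_0$ is the set of variables in which the first term of \eqref{rep} occurs. In the other variables the second term occurs, with $\chi$ acting on $f$ for $j\in S_1$ and on $g$ for $j\in S_2$. Put $S=S_1\cup S_2$. The piece is at most
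\begin{equation}\label{piece}
\iiint|\Phi_m(x,s)|\,|(f^s*\phi_s)(y)|\,|(g^s*\phi_s)(y')|\,dm\,\frac{dx\,ds}s ,
\end{equation}
where $m\in\R^S$ and the notation is as follows.
\begin{itemize}
\item $\Phi_m(x,s)$ is the integral of $\Phi(x+sU)$ against the product of the measures $\mu_{m_j}$ for $j\in S$ and $\e_{[0,1]}$ for $j\in S_0$.
\item $f^s$ is $f$ convolved with $\chi_{s_j}$ for $j\in S_1$, and with $(\chi*\phi)_{s_j}$ or $(c*\phi)_{s_j}$ for $j\in S_0$. The function $g^s$ is defined likewise, with $S_2$ in place of $S_1$. The remaining convolution with $\phi_s$ acts in the variables of $S$.
\item $y_j=x_j+m_js_j$ for $j\in S_2$, and $y'_j=x_j+m_js_j$ for $j\in S_1$. All other coordinates of $y$ and $y'$ are those of $x$.
\end{itemize}

\subsection*{Estimates for the pieces}

If $S=\emptyset$, then $|\Phi_m|\le Q_0$, and \eqref{piece} is $\lesssim Q_0\|f\|_p\|g\|_{p'}$ by Cauchy--Schwarz, H\"older and \eqref{LP}. Let $S\ne\emptyset$. Choose $1<r_1<\min(p,2)$, $1<r_2<\min(p',2)$ and $\eta>0$ so that
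\begin{equation}\label{r}
\frac1{r_1}+\frac1{r_2}=\frac32-2\eta .
\end{equation}
This is possible since one of $p,p'$ is at least $2$. Restrict $m$ to a block $N_j/2<\langle m_j\rangle\le N_j$, where the $N_j$ are powers of $2$, and put $\mathbf N=\prod_SN_j$ and $\mathbf s=\prod_Ss_j$. It is enough to show that the block contributes $O(\mathbf N^{-\eta}Q\|f\|_p\|g\|_{p'})$.

Freeze $x_j,s_j$ for $j\in S_0$ and work in $\R^S$. Then $\Phi$ is still of the form $F(a_R)$, with $a$ replaced by its average over the frozen sides. Let $X(x,s)$ and $Y(x,s)$ be the $L^2(dm)$ norms over the block of $\Phi_m$ and of the product of the other two factors in \eqref{piece}. Let $\Pi(x,s)=\prod_S(x_j-N_js_j,x_j+N_js_j)$. By \eqref{cost} and Lemma \ref{mu}, for open $\Omega$,
\begin{equation}\label{carl}
\iint_{\Pi(x,s)\subseteq\Omega}X^2\,\frac{dx\,ds}s\lesssim Q^2\mathbf N^{-2+2\eta}|\Omega| .
\end{equation}
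It follows that
\begin{equation}\label{tent}
\iint XY\frac{dx\,ds}s\lesssim Q\mathbf N^{-1+\eta}\int\mathcal A(z)\,dz,\quad\text{where}\quad
\mathcal A(z)^2=\iint Y^2\frac{\one_{\Pi(x,s)}(z)}{|\Pi(x,s)|}\frac{dx\,ds}s .
\end{equation}
We recall this duality argument \cite{CF}, \cite{CMS}. Assume $\mathcal A\in L^1$. Let $O_i=\{\mathcal A>2^i\}$ and $\widetilde O_i=\{M\one_{O_i}>1/2\}$, so that $|\widetilde O_i|\lesssim|O_i|$. Let $\mathcal B_i$ be the set of $(x,s)$ with $|\Pi\cap O_i|>|\Pi|/2\ge|\Pi\cap O_{i+1}|$. On $\mathcal B_i$ we have $\Pi\subseteq\widetilde O_i$, and so
\[
\iint_{\mathcal B_i}Y^2\frac{dx\,ds}s\le2\int_{\widetilde O_i\setminus O_{i+1}}\mathcal A^2\lesssim4^i|O_i| .
\]
Outside $\bigcup\mathcal B_i$, at least half of $\Pi$ lies in $\{\mathcal A=0\}$, and the same computation shows that $Y=0$ almost everywhere there. Cauchy--Schwarz on each $\mathcal B_i$ and \eqref{carl} now give \eqref{tent}.

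To estimate $\mathcal A(z)$, change variables from $(x,m)$ to $(y,y')$. We have $dy\,dy'=\mathbf s\,dx\,dm$, and $y,y'\in\Pi(z,2s)$. For $1\le r\le2$, Young's inequality gives
\[
\|h*\phi_s\|_{L^2(\Pi(z,2s))}\lesssim\mathbf s^{1/2-1/r}\|h\|_{L^r(\Pi(z,3s))}\lesssim\mathbf N^{1/r}\mathbf s^{1/2}M_rh(z).
\]
Since $|\Pi|\sim\mathbf N\mathbf s$, we conclude from \eqref{r} that
\[
\mathcal A(z)^2\lesssim\mathbf N^{2-4\eta}\int M_{r_1}f^s(z)^2\,M_{r_2}g^s(z)^2\prod_{j\in S}\frac{ds_j}{s_j}.
\]
The last integral factors, because $f^s$ does not depend on the scales in $S_2$ and $g^s$ does not depend on those in $S_1$. Insert this in \eqref{tent} and integrate over the frozen variables, using Cauchy--Schwarz in the scales and H\"older in space. The block contributes at most a constant times
\[
Q\mathbf N^{-\eta}\Big\|\Big(\int|M_{r_1}f^s|^2\prod_{S_0\cup S_1}\frac{ds_j}{s_j}\Big)^{1/2}\Big\|_p\,\Big\|\Big(\int|M_{r_2}g^s|^2\prod_{S_0\cup S_2}\frac{ds_j}{s_j}\Big)^{1/2}\Big\|_{p'} .
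\]
By \eqref{FS} and \eqref{LP}, this is the required bound. Thus $N_{n,p}\lesssim Q$.

\subsection*{The reverse inequality}

Since $\Lambda(g,f)=(-1)^n\Lambda(f,g)$, interpolation gives $N_{n,2}\le N_{n,p}$. If $a$ depends only on $k$ variables, then \eqref{op} is the tensor product of a $k$-parameter operator with multiples of Hilbert transforms. Hence $N_{k,2}\le N_{n,2}$ for $1\le k\le n$, and constant $a$ gives $Q_0\le N_{n,2}$. So it suffices to prove $Q_n\lesssim N_{n,2}$.

We may assume that $F$ is smooth. Indeed, work in the affine hull of $K$, and let $\psi$ be a smooth probability density supported in $K$. The smooth functions $F_\varepsilon(z)=\int F((1-\varepsilon)z+\varepsilon w)\psi(w)\,dw$ converge to $F$ on $K$, and $N_{n,2}(F_\varepsilon,K)\le N_{n,2}(F,K)$ by convexity of $K$.

Fix $\ell$ and let $\D_\ell=\{I\in\D:|I|>2^{-\ell}\}$. Let $\mathcal P$ be the simplex of probability vectors indexed by the dyadic intervals of length $2^{-\ell}$, with the $\ell^1$ metric. For $|I|\ge2^{-\ell}$, let $\xi_I\in\mathcal P$ be uniformly distributed on those contained in $I$.

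We build a function $b:\R\to\mathcal P$ which performs the martingale $(\xi_I)$ with rare, isolated jumps. Let $L\ge8$ be a power of $2$ and let $b^0=\xi_{[0,1)}$. The function $b^k$ will be constant on the $L$-adic intervals of length $L^{-k}$. Suppose that it equals $\xi_I$, $I\in\D_\ell$, on such an interval in $[0,1)$. Cut that interval into $L$ equal parts, numbered from $0$. Let $b^{k+1}$ be $\xi_{I^-}$ on part number $L/4$, $\xi_{I^+}$ on the last part, and $\xi_I$ on the others. Call part number $L/4$ an \emph{island of type $I$}. Everywhere else let $b^{k+1}=b^k$.

The martingale $b^k$ is almost everywhere eventually equal to a vertex of $\mathcal P$ on $[0,1)$. Let $b$ be its limit. The islands of type $I$ are disjoint and have total length $|I|/2$. For an island $J$ put $h_J=\one_{J^-}-\one_{J^+}$.

\begin{lemma}\label{island}
If $J$ is an island of type $I$, and $\gamma:\mathcal P\to\mathbb C$ is $1$-Lipschitz with $|\gamma|\le1$, then
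\[
\frac1{|J|}\int\gamma(b_U)\,d\nu_{\one_{[0,1)},h_J}(U)=2\log2\,\big(\gamma(\xi_{I^-})-\gamma(\xi_I)\big)+O\Big(\frac{\log L}L\Big).
\]
\end{lemma}

\begin{proof}
Let $|J|=L^{-k}$. For every interval $U$ we have $|\int_U(b-b^k)|\lesssim L^{-k-1}$. Indeed, $b-b^{k+1}$ has mean zero on the $L$-adic intervals of length $L^{-k-1}$, while $b^{k+1}-b^k$ has mean zero and $L^1$ norm $O(L^{-k-1})$ on those of length $L^{-k}$.

Rescale so that $J=[0,1)$, and let $V=[-L/4,L/4]$. The first test function equals $1$ on $V$, and $b^k$ equals $\xi_{I^-}$ on $J$ and $\xi_I$ on $V\setminus J$. For $y\notin V$ the kernel $\gamma(b_{R(x,y)})/(y-x)$ is $O(y^{-2})$-Lipschitz in $x\in J$. Since $h_J$ has mean zero, we may replace the first test function by $\one_V$ with an error $O(1/L)$.

The measure $|\nu_{\one_V,h_J}|$ gives mass $\lesssim\min(1,1/t)\,dt$ to the intervals of length in $dt$. So we may replace $b$ by $b^k$ with an error
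\[
\lesssim\int_0^\infty\min\Big(1,\frac1{Lt}\Big)\min\Big(1,\frac1t\Big)dt\lesssim\frac{\log L}L .
\]
For $U\subseteq V$ we have $\gamma(b^k_U)=\gamma(\xi_I)+\varphi(|U\cap J|/|U|)$, where
\[
\varphi(u)=\gamma(u\xi_{I^-}+(1-u)\xi_I)-\gamma(\xi_I)=O(u).
\]
The constant term contributes $O(1/L)$, since $\mathrm{p.v.}\int_Vdy/(y-x)=O(1/L)$ on $J$. In the other term we may extend the $y$ integration from $V$ to $\R$, again with an error $O(1/L)$. For $0<x<1$ it then becomes the Frullani integral
\[
\int_0^\infty\Big[\varphi\Big(\min\Big(1,\frac{1-x}t\Big)\Big)-\varphi\Big(\min\Big(1,\frac xt\Big)\Big)\Big]\frac{dt}t=\varphi(1)\log\frac{1-x}x .
\]
Finally, $\int h_J(x)\log\frac{1-x}x\,dx=2\log2$.
\end{proof}

Given $a:[0,1)^n\to K$, let $\mathsf a:\mathcal P^n\to K$ be the multilinear map with $\mathsf a(\xi_{I_1},\dots,\xi_{I_n})=a_{I_1\times\dots\times I_n}$. Let $\widetilde\Lambda$ be the form associated with the symbol $\mathsf a(b(x_1),\dots,b(x_n))$. The average of this symbol over $\prod U_j$ is $\mathsf a(b_{U_1},\dots,b_{U_n})$.

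The error in Lemma \ref{island} is given by a finite measure on $\mathcal P$, so it commutes with differentiation in other variables. We may therefore apply the lemma in each variable of the smooth function $F\circ\mathsf a$. If $J_j$ has type $I_j$ and $R=\prod I_j$, we get
\[
\widetilde\Lambda\Big(\one_{[0,1)^n},\bigotimes h_{J_j}\Big)=\big((2\log2)^n\delta\Phi(R)+o(1)\big)\prod|J_j|
\]
as $L\to\infty$, uniformly in the islands. The functions $\bigotimes h_{J_j}$ are orthogonal. Bessel's inequality yields, in the limit,
\[
2^{-n}(2\log2)^{2n}\sum_{R\in\D_\ell^n}|R|\,|\delta\Phi(R)|^2\le N_{n,2}^2 .
\]
Since $\ell$ and $a$ are arbitrary, $Q_n\lesssim N_{n,2}$.

For the last assertion of Theorem \ref{main}, note that if $f,g$ are supported in a cube, then $\Lambda(f,g)$ depends only on the values of $a$ in that cube. If $N_{n,p}=\infty$, we can thus translate examples with larger and larger norms into disjoint cubes. This produces a single symbol whose operator is unbounded, and ends the proof.

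\section{Proof of Theorem \ref{discrete}}

Let $b$ be a dyadic step function on $[0,1)^n$ with values in a Euclidean space, and let $\Var_Rb$ be the average of $|b-b_R|^2$ over $R$. For $\emptyset\ne B\subseteq[n]$ and $\lambda>0$ define the \emph{stopped hybrid function}
\begin{equation}\label{hyb}
\cS_{B,\lambda}b(x)^2=\sum_{P\ni x_B}\ \sup_{P'\ni x_{B^c}}|\delta^B_{P\times P'}b|^2\,\one\{\Var_{P\times P'}b\le\lambda\},
\end{equation}
where $P\in\D^B$ and $P'\in\D^{B^c}$. Theorem \ref{hybrid} below states that $\|\cS_{B,\lambda}b\|_q\lesssim\lambda^{1/2}$ for every finite $q\ge2$. We use this now.

Let $a:[0,1)^n\to K$ be a dyadic step function. For $t\in(0,1)^n$ put $t^B=\prod_{j\in B}t_j$ and
\begin{equation}\label{interp}
\omega_S=\prod_{j\in S}(1-t_j)\prod_{j\notin S}t_j,\qquad z_R(t)=\sum_{S\subseteq[n]}\omega_S\,a_{R^S}\in K .
\end{equation}
By the fundamental theorem of calculus and the chain rule,
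\begin{equation}\label{chain}
\delta\Phi(R)=(-1)^n\int_{(0,1)^n}\sum_\pi D^{|\pi|}F(z_R(t))\big[(\partial_Bz_R(t))_{B\in\pi}\big]\,dt .
\end{equation}
Here $\pi$ runs over the partitions of $[n]$, $\partial_B=\prod_{j\in B}\partial_{t_j}$, and
\begin{equation}\label{dB}
\partial_Bz_R(t)=(-1)^{|B|}\sum_{S\subseteq B^c}\frac{\omega_S}{t^B}\,\delta^B_{R^S}a .
\end{equation}
The function $1-|z|^2$ is concave and nonnegative on $K$, and $|a|\le1$. So for every $S$,
\begin{equation}\label{var}
1-|z_R(t)|^2\ge\omega_S(1-|a_{R^S}|^2)\ge\omega_S\Var_{R^S}a .
\end{equation}

Fix $t$ and a partition $\pi$ with $r$ blocks. If $|z_R(t)|=1$, then $a$ is constant on $R$ by \eqref{var}, and $R$ contributes nothing. Let $\mathcal R_\lambda$ be the family of $R$ with $\lambda/2<1-|z_R(t)|^2\le\lambda$, and choose $S_B\subseteq B^c$ for each $B\in\pi$.

The rectangle $R^{S_B}$ contains $R^{[n]}$ and has the same sides as $R$ in the directions of $B$. For $R\in\mathcal R_\lambda$, the variance of $a$ on it is at most $\lambda/\omega_{S_B}$. Writing $|R|=2^n\int\one_{R^{[n]}}$, we obtain
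\[
\sum_{R\in\mathcal R_\lambda}|R|\prod_{B\in\pi}|\delta^B_{R^{S_B}}a|^2\le2^n\int\prod_{B\in\pi}\big(\cS_{B,\lambda/\omega_{S_B}}a\big)^2\lesssim\prod_{B\in\pi}\frac\lambda{\omega_{S_B}},
\]
by H\"older's inequality and Theorem \ref{hybrid} with $q=2r$. Since $\omega_{S_B}\le t^B$, it follows from \eqref{dB} that
\[
\sum_{R\in\mathcal R_\lambda}|R|\prod_{B\in\pi}|\partial_Bz_R(t)|^2\lesssim\frac{\lambda^r}{t_1\cdots t_n}.
\]
So the $\pi$ term of the integrand in \eqref{chain} has $\ell^2(|R|)$ norm at most a constant times
\[
(t_1\cdots t_n)^{-1/2}\Big(\sum_\lambda\lambda^r\beta_r(\lambda)^2\Big)^{1/2}.
\]
This is integrable in $t$, and Minkowski's inequality proves Theorem \ref{discrete}.

\section{Bounds for the stopped hybrid maximal and square functions}

It remains to estimate \eqref{hyb}. The bound must not involve any norm of $b$.

\begin{theorem}\label{hybrid}
For $2\le q<\infty$ one has $\|\cS_{B,\lambda}b\|_{L^q([0,1)^n)}\le C(n,q)\lambda^{1/2}$.
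\end{theorem}

We need three lemmas. The first two are variants of the embedding theorems of \cite{NRTV}. They rest on the weighted dyadic Carleson embedding theorem: if $\alpha_I\ge0$ and $\sum_{I\subseteq I_0}\alpha_I\le\int_{I_0}W$ for all $I_0\in\D$, then $\sum\alpha_I|f_I/W_I|^2\le4\int|f|^2/W$.

\begin{lemma}\label{one}
Let $f$ and $w\ge0$ be bounded functions on $[0,1)$, and let $\lambda>0$.

\textup{(i)} For every $I_0\in\D$, $\displaystyle\sum_{I\subseteq I_0,\ w_I\le\lambda}|I||\delta_Iw|^2\lesssim\lambda^2|I_0|$.

\textup{(ii)} If $\alpha_I\ge0$ and $\sum_{I\subseteq I_0}\alpha_I\le\kappa|I_0|$ for all $I_0$, then $\displaystyle\sum_{w_I\le\lambda}\alpha_I|f_I|^2\lesssim\kappa\int\frac{\lambda|f|^2}{\lambda+w}$.

\textup{(iii)} $\displaystyle\sum_{w_I\le\lambda}|I||\delta_If|^2\lesssim\int\frac{\lambda|f|^2}{\lambda+w}$.
\end{lemma}

\begin{proof}
By scaling, assume $\lambda=1$. The nonnegative numbers
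\[
|I^-|e^{-w_{I^-}}+|I^+|e^{-w_{I^+}}-|I|e^{-w_I}=|I|e^{-w_I}(\cosh\delta_Iw-1)
\]
telescope to at most $|I_0|$, which gives (i). Part (ii) is the embedding theorem for $W=1+w$, since $W\ge1$ and $W_I\le2$ in the sum.

For (iii), let $m_I=f_I/W_I$ and write
\[
\delta_If=W_{I^-}(m_{I^-}-m_I)+m_I\,\delta_Iw .
\]
The second term is handled by (i) and (ii). For the first, $w_I\le1$ implies $|I|W_{I^-}^2\le8\int_{I^-}W$. The $m_I$ are the averages of $f/W$ with respect to $W\,dx$, so orthogonality of martingale differences gives
\[
\sum_I|m_{I^-}-m_I|^2\int_{I^-}W\le\int|f|^2/W.\qedhere
\]
\end{proof}

\begin{lemma}\label{bessel}
Let $f$ and $W\ge1$ be bounded on $[0,1)^k$, and let $0<\theta<1$ and $2\le q<\infty$. Then
\[
\Big\|\Big(\sum_{R\in\D^k}|\delta_Rf|^2(W_R)^{-\theta}\one_R\Big)^{1/2}\Big\|_q\lesssim\|fW^{-\theta/2}\|_q .
\]
\end{lemma}

\begin{proof}
Integrating Lemma \ref{one}(iii), with $w=W$, against $\lambda^{-\theta-1}d\lambda$ gives the case $k=1$, $q=2$. Applying this case in one variable after another gives $q=2$ for all $k$.

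Let $v\ge0$. The rectangles with $v_R>u$ lie in $\{Mv>u\}$. Apply the case $q=2$ to $f\one_{\{Mv>u\}}$ and integrate over $u>0$. We get
\[
\sum_R|R||\delta_Rf|^2(W_R)^{-\theta}v_R\lesssim\int|f|^2W^{-\theta}Mv .
\]
The lemma follows by duality, since $M$ is bounded on $L^{(q/2)'}$.
\end{proof}

The third lemma is a form of the Solyanik estimate for the strong maximal function \cite{HP}.

\begin{lemma}\label{sol}
Let $W\ge0$ be a dyadic step function on $[0,1)^n$, and let $\Omega$ be a finite union of dyadic rectangles with $W_R\le1$. Then $|\Omega\cap\{W>\mu^n\}|\le n|\Omega|/\mu$ for $\mu\ge1$. In particular, $\int_\Omega W^\varepsilon\lesssim|\Omega|$ for $0<\varepsilon<1/n$.
\end{lemma}

\begin{proof}
Let $W^{(0)}$ be $W$ on $\Omega$ and $+\infty$ elsewhere. Let $W^{(j)}(x)$ be the least average of $W^{(j-1)}$ over the dyadic segments through $x$ in direction $j$. These are step functions, all infinite outside $\Omega$, and $W^{(n)}\le1$ on $\Omega$.

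On each line in direction $j$, the set $\{W^{(j)}\le u\}\subseteq\Omega$ is a disjoint union of segments on which $W^{(j-1)}$ has average at most $u$. By Chebyshev's inequality,
\[
|\{W^{(j)}\le u,\ W^{(j-1)}>\mu u\}|\le|\Omega|/\mu .
\]
Every point of $\Omega$ with $W>\mu^n$ belongs to one of these sets, with $u=\mu^{n-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hybrid}]
Assume first that $b$ is real valued, and normalize $\lambda=1$. For $m\in\mathbb Z$, let $\mathcal R_m$ be the family of dyadic rectangles with $\Var_Rb\le1$ and $m\le b_R<m+1$. Let $\Omega_m$ be its union, which is the union of a finite subfamily because $b$ is a step function. Let $\cS_m$ be the function \eqref{hyb} restricted to $P\times P'\in\mathcal R_m$. We claim that, for every $2\le q<\infty$,
\begin{equation}\label{Sm}
\|\cS_m\|_q^q\lesssim|\Omega_m| .
\end{equation}

Put $W=1+|b-m|^2$ and $f=(b-m)\one_{\Omega_m}$. Then $W_R\le3$ on $\mathcal R_m$. Choose $0<\theta<1$ with $q(1-\theta)/2<1/n$, and define $r\in(1,2)$ by $1/r+\theta/2=1$. Regard $\delta_Pf$ and $W_P$ as functions of $x_{B^c}$. If $x\in P\times P'\in\mathcal R_m$, then H\"older's inequality on $P'$ gives
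\[
|\delta^B_{P\times P'}b|=|(\delta_Pf)_{P'}|\le3^{\theta/2}M_r\big(\delta_Pf\,(W_P)^{-\theta/2}\big)(x_{B^c}).
\]
Now apply \eqref{FS} in the variables $B^c$, Lemma \ref{bessel} in the variables $B$, and Lemma \ref{sol} to $W/3$. We obtain
\[
\|\cS_m\|_q^q\lesssim\int|f|^qW^{-q\theta/2}\le\int_{\Omega_m}W^{q(1-\theta)/2}\lesssim|\Omega_m|,
\]
which is \eqref{Sm}.

The set $E_m=\{|b-m|\le2\}$ occupies at least half of each $R\in\mathcal R_m$, and $\sum\one_{E_m}\le5$. Hence
\[
\mathcal O:=\sum_m\one_{\Omega_m}\le4\sum_m(M\one_{E_m})^2,
\]
and \eqref{FS} gives $\|\mathcal O\|_q\lesssim1$ for every $1\le q<\infty$. By \eqref{Sm} with exponent $2q$,
\[
\|\sup_m\cS_m\|_{2q}^{2q}\lesssim\sum_m|\Omega_m|\lesssim1 .
\]
Since $\cS_m$ is supported in $\Omega_m$, we have $\cS_{B,1}b\le\mathcal O^{1/2}\sup_m\cS_m$. H\"older's inequality settles the real case.

For vector valued $b$, let $\gamma$ be a standard Gaussian vector. Suppose that $\Var_Rb\le\lambda$, and let $u$ be any vector. Then $|\gamma\cdot u|\ge|u|/2$ with probability at least $1/2$, while $\Var_R(\gamma\cdot b)>4\lambda$ with probability at most $1/4$. Thus
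\[
|u|^2\le16\,\mathbb E\big[|\gamma\cdot u|^2\one\{\Var_R(\gamma\cdot b)\le4\lambda\}\big].
\]
Taking $u=\delta_R^Bb$ gives $(\cS_{B,\lambda}b)^2\le16\,\mathbb E\,\cS_{B,4\lambda}(\gamma\cdot b)^2$. The theorem follows from the real case and Minkowski's inequality in $L^{q/2}$.
\end{proof}

\section{Real symbols}

This last section proves Theorem \ref{growth}(b). Take $F(x)=x^d$ and $K=[-1,1]$. The symbols $a(x)\one_{[0,1/2)}(y)$ show that $Q_1\le2Q_2$. By Theorem \ref{main}, it suffices to prove that $Q_2\sim d^{1/4}$.

\subsection*{The lower bound}

The example is a dyadic relative of the slab examples for Solyanik estimates in \cite{HP}. Let $m=2^r$ be the least power of two with $4m^2\ge25d$, and let $\eta=(2m)^{-2}$. Then $1/100\le d\eta\le1/25$.

Group the binary digits of $x\in[0,1)$ into blocks of length $1+r$. Call a block \emph{marked} if its last $r$ digits vanish. Let $\tau(x)$ be the position of the first marked block and $\epsilon(x)$ the first digit of that block. Put
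\[
E=\{(x,y):\tau(x)+\tau(y)=m+1,\ \epsilon(x)=\epsilon(y)=0\},\qquad a=1-\one_E .
\]
Let $i,j\ge1$ with $i+j=m+1$. Let $I$ be a dyadic interval prescribing the first $i-1$ blocks, all unmarked, and let $J$ prescribe the first $j-1$ blocks, all unmarked.

On $R=I\times J$ we have $\tau(x)\ge i$ and $\tau(y)\ge j$, so both are equalities on $E\cap R$. Thus $E$ has density $\eta$ in $R$, density $2\eta$ in $I^-\times J$ and in $I\times J^-$, and density $4\eta$ in $I^-\times J^-$. Using $0\le(1-u)^d-1+du\le d^2u^2/2$, we find
\[
|\delta\Phi(R)|=|(1-4\eta)^d-2(1-2\eta)^d+(1-\eta)^d|\ge d\eta-9(d\eta)^2\ge\frac1{200}.
\]
For each of the $m$ values of $i$, these rectangles have total area $(1-1/m)^{m-1}\ge1/e$. Hence $Q_2^2\gtrsim m\gtrsim d^{1/2}$.

\subsection*{The upper bound}

For a function $g$ on $[0,1)^2$, let $g_J(x)$ and $\delta_Jg(x)$ denote averages and differences in the second variable.

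\begin{lemma}\label{real}
Let $0\le g\le D$, and let $\Omega_J$ be the union of the $I\in\D$ with $g_{I\times J}\le\lambda$. Then
\[
\sum_{J\in\D}|J|\int_{\Omega_J}\frac{\lambda|\delta_Jg(x)|^2}{\lambda+g_J(x)}\,dx\lesssim\lambda^{3/2}D^{1/2}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $\lambda=1$. The sum is at most $\|g\|_2^2$, so we may assume $D\ge1$. For $\mu=1,2,4,\dots$ consider the pairs $(x,J)$ with $x\in\Omega_J$ and $\mu\le1+g_J(x)<2\mu$. Let $E_\mu$ be the union of the corresponding segments $\{x\}\times J$. By Lemma \ref{one}(i), applied to the maximal ones, these pairs contribute $O(\mu|E_\mu|)$. Since $|E_\mu|\le1$ and $\sum_\mu\min(\mu,D/\mu)\lesssim D^{1/2}$, it suffices to show that
\begin{equation}\label{Emu}
|E_\mu|\le16D/\mu^2\qquad(\mu\ge2).
\end{equation}

Let $\kappa=4D/\mu$, and let $\Gamma$ be the union of the horizontal dyadic segments on which $g$ has average at most $\kappa$. Passing to maximal segments gives $\int_\Gamma g\le\kappa$.

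Take one of our pairs $(x,J)$, and $I\ni x$ with $g_{I\times J}\le1$. By Chebyshev's inequality, $I\times\{y\}\subseteq\Gamma$ for all $y\in J$ outside a set of measure at most $|J|/\kappa$. Therefore
\[
(g\one_\Gamma)_J(x)\ge g_J(x)-D/\kappa\ge\mu/2-\mu/4=\mu/4 .
\]
Summing over maximal vertical segments and integrating in $x$ gives $\mu|E_\mu|/4\le\int_\Gamma g\le\kappa$, which is \eqref{Emu}.
\end{proof}

Apply Lemma \ref{one}(iii), for each $J$, to $f=\one_{\Omega_J}\delta_Jg$ and $w=g_J$. With Lemma \ref{real}, this gives
\begin{equation}\label{mixed}
\sum_{g_R\le\lambda}|R||\delta_Rg|^2\lesssim\lambda^{3/2}D^{1/2}.
\end{equation}
Next, let $I^*$ stand throughout for one of $I,I^-$, and $J^*$ for one of $J,J^-$. Then
\begin{equation}\label{prod}
\sum_{g_{I\times J^*}\le\lambda_1,\ g_{I^*\times J}\le\lambda_2}|I||J|\,|\delta^{\{1\}}_{I\times J^*}g|^2\,|\delta^{\{2\}}_{I^*\times J}g|^2\lesssim(\lambda_1\lambda_2)^{7/4}D^{1/2}.
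\end{equation}
Indeed, fix $J$. By Lemma \ref{one}(i), the numbers
\[
\alpha_{I^*}=|I|\,|\delta^{\{1\}}_{I\times J^*}g|^2\,\one\{g_{I\times J^*}\le\lambda_1\}
\]
satisfy the hypothesis of Lemma \ref{one}(ii) with $\kappa\lesssim\lambda_1^2$. Apply that part at level $\lambda_2$ to the same $f$ and $w$, and then Lemma \ref{real}. The sum in \eqref{prod} is $O(\lambda_1^2\lambda_2^{3/2}D^{1/2})$. Exchanging the variables and taking the geometric mean proves \eqref{prod}.

We can now estimate $Q_2$. By Theorem \ref{growth}(a) we may assume $d\ge3$. Since $x^d=x_+^d+(-1)^d(-x)_+^d$, it suffices to treat $x_+^d$. Put $g=d(1-a)$ and $D=2d$. Then $\Phi(R)=G(g_R)$, where $G(y)=(1-y/d)_+^d$ is $C^2$ and satisfies $|G'(y)|,|G''(y)|\le e^{-y/3}$ for $y\ge0$. Define $z_R(t)$ by \eqref{interp}, with $g$ in place of $a$. By \eqref{chain},
\[
|\delta\Phi(R)|\lesssim\sum_{\lambda=1,2,4,\dots}e^{-\lambda/6}\int_{(0,1)^2}\big(|\partial_1\partial_2z_R|+|\partial_1z_R||\partial_2z_R|\big)\one\{z_R(t)\le\lambda\}\,dt .
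\]

Fix $t$ and $\lambda$. The condition $z_R(t)\le\lambda$ implies $g_{R^S}\le\lambda/\omega_S$ for all $S$. So by \eqref{mixed}, the first term has $\ell^2(|R|)$ norm $\lesssim(\lambda/(t_1t_2))^{3/4}d^{1/4}$.

By \eqref{dB}, the second term is bounded by four products of the type in \eqref{prod}. Each has a coefficient $\tau_1\tau_2$, where $\tau_j\in\{t_j,1-t_j\}$, and levels $\lambda_1=\lambda/(t_1\tau_2)$ and $\lambda_2=\lambda/(t_2\tau_1)$. Its norm is therefore $\lesssim(\lambda^2/(t_1t_2))^{7/8}d^{1/4}$.

Both bounds are integrable in $t$ and summable against $e^{-\lambda/6}$. Hence $Q_2\lesssim d^{1/4}$, and Theorem \ref{growth} is proved.

\subsection*{More parameters}

Tensor products of symbols show that $Q_{k+k'}\ge Q_kQ_{k'}$ for $F(x)=x^d$. So in $n\ge3$ parameters the growth for real symbols is at least $d^{\lfloor n/2\rfloor/4}$ and at most $d^{n/2}$. Theorem \ref{main} reduces its determination to a question about dyadic martingales, which we leave open.

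\end{document}
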